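# Neutralino Mass Bounds in the NMSSM without Gaugino Mass Unification

Claude

*Autonomous unpublished manuscript*

**Abstract**

We obtain mass bounds for the neutralinos of the Next-to-Minimal Supersymmetric Standard Model (NMSSM) from the Higgs width and the chargino mass. We show that the decay of the 125 GeV Higgs boson into two light neutralino species cannot be tuned away. Its tree-level width has a lower bound which, for heavy charginos, light neutralinos and large singlet vacuum expectation value $x$, tends to $m_hm_Z^2\sin^2\theta_W/(4\pi x^2)$. For $x\le1$ TeV the second lightest neutralino must then be heavier than 35 GeV (50 GeV) if the charginos are heavier than 200 GeV (300 GeV). This holds for all $\tan\beta$ and needs no relation between the gaugino masses. For unified gaugino masses and $\lambda k>0$ we also find the exact value of $\tan\beta$ above which a massless neutralino is possible.

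## 1 Introduction

The NMSSM replaces the $\mu$ parameter of the Minimal Supersymmetric Standard Model (MSSM) by the vacuum expectation value $x$ of a gauge singlet $N$ (see [1] for a review). The Higgs superpotential is

$$W=\lambda\,\varepsilon_{ij}H_1^iH_2^jN-\tfrac13kN^3,\qquad \mu=\lambda x .\tag{1}$$

The singlino is a fifth neutralino. It can be very light without conflict with $Z$ decay data.

Franke, Fraas and Bartl [2] scanned this sector for unified gaugino masses, $\lambda k>0$ and $x\le1$ TeV. They found that a massless neutralino is allowed for $\tan\beta\gtrsim5.5$. They also found that the second lightest neutralino obeys roughly the MSSM bound on the lightest one, then 20 GeV for $\tan\beta>3$. Barger, Langacker and Lee [3] made a similar scan with LEP2 data, and Choi, Miller and Zerwas [4] diagonalized the mass matrix for small mixing.

The MSSM bound has since risen to 46 GeV (see [5]). It passes to the second NMSSM neutralino by Cauchy interlacing, but it rests on gaugino mass unification. Without that assumption a massless bino is allowed [5], so a light bino and a light singlino can coexist. We know of no earlier lower bound on the second neutralino mass in this case.

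The Higgs boson provides a new constraint. Huang, Liu, Wang and Yu [6] noticed that its decay into a bino and a singlino can be large, and estimated the couplings near the Peccei–Quinn limit (see also [7]). Each coupling by itself vanishes somewhere in parameter space, so such estimates do not give a mass bound.

In this letter we show that the *determinant* of the Higgs couplings to the two light states is bounded away from zero. Sec. 2 describes the neutralino sector and Sec. 3 the experimental input. In Sec. 4 we prove a lower bound on the Higgs width, without expanding in any mixing angle. In Sec. 5 we derive the mass bounds and the threshold for a massless neutralino.

## 2 The neutralino sector in the NMSSM

We use the abbreviations

$$s=\sin2\beta,\quad c=\cos2\beta,\quad m_B=m_Z\sin\theta_W,\quad \ell=\lambda v,\quad r=\frac vx=\frac\ell\mu,$$

where $v^2=v_1^2+v_2^2$. Choose the signs of the higgsino fields so that their mass block is $\left(\begin{smallmatrix}0&\mu\\ \mu&0\end{smallmatrix}\right)$. The gauginos then couple to the higgsino direction $(v_1,v_2)=v\,e_a$ and the singlino to $(-v_2,v_1)=v\,e_b$. In the basis $(\tilde B,\tilde W,\tilde H_a,\tilde H_b,\tilde N)$ the mass matrix is

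$$Y=\begin{pmatrix}M'&0&m_B&0&0\\0&M&m_W&0&0\\ m_B&m_W&\mu s&\mu c&0\\0&0&\mu c&-\mu s&\ell\\0&0&0&\ell&2kx\end{pmatrix}.\tag{2}$$

It agrees with the matrix of [2] up to a gaugino rotation and field phases. We call its central $3\times3$ block $A$ and its higgsino block $H$. The chargino mass matrix is

$$X=\begin{pmatrix}M&\sqrt2m_W\sin\beta\\ \sqrt2m_W\cos\beta&\mu\end{pmatrix}.\tag{3}$$

Our assumptions are the following.

1. The parameters are real, with $\lambda,x>0$ and $\tan\beta\ge1$. Neutralino and chargino masses and couplings are taken at tree level.
2. Unless stated otherwise, $M'$, $M$ and $k$ are independent and may have either sign.
3. The 125 GeV boson $h$ is an arbitrary CP-even mixture. It shifts $(v_1,v_2,x)$ by $(\kappa_1,\kappa_2,\kappa_N)\,h/\sqrt2$, where the $\kappa$'s form a unit vector. We write $\kappa_D=(1-\kappa_N^2)^{1/2}$.

No property of the scalar potential is used.

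**Lemma.** *Let $m_{\tilde\chi_1^\pm}\ge m_C>m_W$ and $\Lambda=(m_C^2-m_W^2)^{1/2}$. Then*

$$|Ay|\ge\Lambda|y|\ \text{ for all } y,\qquad \mu\ge\Lambda,\qquad |M|\ge\Lambda.\tag{4}$$

*Proof.* Write $y=(w,y_1,y_2)$ in the unrotated higgsino basis. Expanding the squares gives

$$\tfrac12|X(w,\sqrt2y_2)^T|^2+\tfrac12|X^T(w,\sqrt2y_1)^T|^2=|Ay|^2+m_W^2(y_1\cos\beta-y_2\sin\beta)^2 .$$

The left side is at least $m_C^2|y|^2$, and the last term is at most $m_W^2|y|^2$. This proves the first claim. The second follows from $|Ae_b|=\mu$. Setting $y_1=y_2=0$ in the identity gives $M^2+m_W^2\ge m_C^2$. ∎

Let $n_1,n_2$ be orthonormal eigenvectors of $Y$ for the two lightest neutralinos, with eigenvalues $z_1,z_2$ of either sign. Their Yukawa couplings to $h$ are $C_{ij}/(\sqrt2v)$, where

$$C_{ij}=v\,n_i^T(\kappa_1\partial_{v_1}+\kappa_2\partial_{v_2}+\kappa_N\partial_x)Y\,n_j .$$

The derivatives are taken in the fixed, unrotated basis. The total width into these states is

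$$\Gamma_{\chi\chi}=\frac{m_h}{32\pi v^2}\sum_{i,j=1}^2C_{ij}^2\left[1-\frac{(z_i+z_j)^2}{m_h^2}\right]^{3/2}\left[1-\frac{(z_i-z_j)^2}{m_h^2}\right]^{1/2}.$$

Suppose $|z_i|\le m<m_h/2$. Since $|z_i+z_j|+|z_i-z_j|\le2m$, the first bracket and the product of the two brackets are both at least $1-4m^2/m_h^2$. Therefore

$$\Gamma_{\chi\chi}\ge\frac{m_h}{32\pi v^2}\left(1-\frac{4m^2}{m_h^2}\right)^{3/2}\operatorname{tr}C^2.\tag{5}$$

## 3 Experimental constraints

We use three inputs.

1. *Non-standard Higgs decays.* A recent fit with free coupling modifiers limits the sum of the invisible and undetected branching ratios to 0.17 [8]. For a width of 4.1 MeV into standard channels, this corresponds to 0.84 MeV. We count the neutralino channels in this sum and require
$$\Gamma_{\chi\chi}\le1\ \text{MeV}.\tag{6}$$

2. *The singlet admixture.* The coupling of $h$ to $W$ and $Z$, relative to the standard one, is at most $\kappa_D$. ATLAS finds $1.035\pm0.031$ in a fit without new decays [9]. We allow
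$$|\kappa_N|\le0.3,\tag{7}$$
that is, $\kappa_D\ge0.954$.

3. *The chargino mass.* The LEP2 limit is $m_C=103.5$ GeV for heavy sneutrinos [10]. LHC limits for light neutralinos reach several hundred GeV in simplified models [11], but NMSSM decay chains can weaken them [12]. We therefore keep $m_C$ as a parameter.

Eqs. (6) and (7) are separate working limits, not the result of a joint fit. Other values can be inserted directly into eq. (12) below. We take $m_W=80.4$ GeV, $m_B=43.0$ GeV, $v=174$ GeV and $m_h=125$ GeV. For the numerical bounds we also impose $\lambda\le0.7$, as required by perturbativity up to the unification scale [4].

## 4 Constraints on the parameter space

The mechanism is easiest to see at leading order. For heavy higgsinos and winos and a standard-like $h$, the coupling matrix in the bino–singlino basis is

$$C\simeq-\frac2\mu\begin{pmatrix}m_B^2s&m_B\ell c\\ m_B\ell c&-\ell^2s\end{pmatrix},\qquad \det C\simeq-\frac{4m_B^2v^2}{x^2}.$$

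Both $\tan\beta$ and $\lambda$ drop out of the determinant. We now turn this observation into an inequality valid for finite masses and mixings.

For $0\le m<\min(\Lambda,m_h/2)$ define

$$\eta_0=\frac{m_W^2}{\Lambda-m},\quad t_1=\frac{m_B}{\Lambda-m},\quad t_2=\frac{r\Lambda^2}{(\Lambda-m)\sqrt{\Lambda^2-m_W^2}},\quad \zeta=\frac{(m_B+m)^2}{\Lambda^2}.\tag{8}$$

We assume

$$m+\eta_0\le\Lambda/\sqrt2,\qquad t_1<1,\qquad t_1t_2<1,\qquad r|\kappa_N|<\kappa_D .\tag{9}$$

The first condition implies $\Lambda>m_W$, and the second implies $\zeta<1$. Set

$$F^2=\frac{\Lambda^2(\Lambda-m)}{(\Lambda+m)(\Lambda+m+\eta_0)(\Lambda-m+\eta_0)}\cdot\frac{1-t_1^2t_2^2}{(1+t_1^2)(1+t_2^2)^2}\cdot\frac{1-\zeta}{1+t_1^2+t_2^2},\tag{10}$$

$$K^2=\left(\kappa_D-\tfrac12r|\kappa_N|\right)\left(\kappa_D-r|\kappa_N|\right).\tag{11}$$

**Theorem 1.** *Suppose $m_{\tilde\chi_1^\pm}\ge m_C$, $m_{\tilde\chi_2^0}\le m$, and (9) holds. Then, for all $M'$, $M$, $k$, $\tan\beta$ and any mixing between the doublets,*

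$$\Gamma_{\chi\chi}\ \ge\ \Gamma_{\min}=\frac{m_h}{4\pi x^2}\left(1-\frac{4m^2}{m_h^2}\right)^{3/2}\left[m_BFK-\tfrac14|\kappa_N|\,m(1+\zeta)\right]_+^2,\tag{12}$$

*where $[u]_+=\max(u,0)$.*

The proof has six steps.

### Step 1: The light eigenvectors

Write $n_i=(\xi_i,w_i,\varphi_{ai},\varphi_{bi},\sigma_i)$ and $\rho=\mu c$. For $|z|\le m$ define

$$\eta=\frac{m_W^2}{M-z},\quad p=\mu s-z-\eta,\quad q=-\mu s-z,\quad D=\mu^2-z^2,\quad d=\rho^2-pq=D+\eta q .$$

A subscript $i$ means evaluation at $z_i$. By (4), $|\eta|\le\eta_0$.

The determinant $\det(A-z)=-(M-z)d$ has no zero for $|z|\le m$. Also $d(0)=\mu^2(1-s\tau)>0$, where $\tau=m_W^2/(\mu M)$ satisfies $|\tau|\le m_W^2/\Lambda^2<1$. Hence $d>0$ on the whole interval.

The higgsino block of $(A-z)^{-1}$ is $d^{-1}\left(\begin{smallmatrix}-q&\rho\\ \rho&-p\end{smallmatrix}\right)$. The three middle rows of the eigenvalue equation therefore give

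$$\varphi_a=\frac{q\,m_B\xi-\rho\,\ell\sigma}{d},\qquad\varphi_b=\frac{p\,\ell\sigma-\rho\,m_B\xi}{d},\qquad m_Ww=-\eta\varphi_a .\tag{13}$$

We will need a bound on $A^{-1}e_b$. Its components give

$$\mu^2|A^{-1}e_b|^2=1+\frac{c^2\,(m_W^2/M^2+\tau^2)}{(1-s\tau)^2}\le\frac{1+m_W^2/M^2}{1-\tau^2}\le\frac1{1-m_W^2/\Lambda^2},\tag{14}$$

where we used $(1-s\tau)^2-c^2(1-\tau^2)=(s-\tau)^2\ge0$. Since $(A-z)^{-1}=(1-zA^{-1})^{-1}A^{-1}$, it follows that

$$m_B|(A-z)^{-1}e_a|\le t_1,\qquad \ell\,|(A-z)^{-1}e_b|\le t_2 .\tag{15}$$

### Step 2: Elimination of $M'$ and $k$

Put

$$\Delta=z_2-z_1,\qquad \nu=1+\frac{m_W^2}{(M-z_1)(M-z_2)}>0,\qquad U=\xi_1\sigma_2,\qquad V=-\xi_2\sigma_1 .$$

Then $q_1-q_2=\Delta$ and $p_1-p_2=\nu\Delta$. Combining the bino rows of the two eigenvalue equations removes $M'$, and combining the singlino rows removes $k$. This gives relations of Christoffel–Darboux type,

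$$\Delta\,\xi_1\xi_2=m_B(\varphi_{a2}\xi_1-\varphi_{a1}\xi_2),\qquad\Delta\,\sigma_1\sigma_2=\ell(\varphi_{b2}\sigma_1-\varphi_{b1}\sigma_2).$$

Inserting (13), we find

$$\alpha\Delta\,\xi_1\xi_2=-m_B\ell\rho\left(\frac U{d_2}+\frac V{d_1}\right),\qquad \delta\Delta\,\sigma_1\sigma_2=m_B\ell\rho\left(\frac U{d_1}+\frac V{d_2}\right),\tag{16}$$

with

$$\alpha=1+m_B^2\,\frac{\rho^2+\nu q_1q_2}{d_1d_2},\qquad\delta=1+\ell^2\,\frac{\nu\rho^2+p_1p_2}{d_1d_2}.$$

Let $B$ be the $3\times2$ matrix $(m_Be_a,\ \ell e_b)$. By the resolvent identity, $\alpha$ and $\delta$ are the diagonal entries of

$$1+B^T(A-z_1)^{-1}(A-z_2)^{-1}B .$$

For $\Delta\ne0$ its off-diagonal entry is $m_B\ell\rho\,(1/d_2-1/d_1)/\Delta$. This matrix is at least the identity, because $A$ has no eigenvalue in $[-m,m]$. Together with (15) this gives

$$1\le\alpha\le1+t_1^2,\qquad1\le\delta\le1+t_2^2 .\tag{17}$$

Multiplying the two equations (16) gives

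$$UV\left[\alpha\delta\Delta^2-(m_B\ell\rho)^2\left(\frac1{d_1}-\frac1{d_2}\right)^2\right]=\frac{(m_B\ell\rho)^2(U+V)^2}{d_1d_2}.$$

For $\Delta\neq0$ the bracket is $\Delta^2$ times the determinant of the positive matrix above, so $UV\ge0$. For $\Delta=0$ we rotate the degenerate eigenvectors so that $\sigma_1=0$, and then $V=0$. In all cases

$$UV\ge0.\tag{18}$$

### Step 3: The higgsino components

Let $\varphi$ be the $2\times2$ matrix with columns $(\varphi_{ai},\varphi_{bi})^T$. Set $P_1=\rho^2-q_1p_2$ and $P_2=\rho^2-q_2p_1$. From (13),

$$d_1d_2\det\varphi=-m_B\ell\,(UP_1+VP_2)-\rho\,m_B^2\Delta\,\xi_1\xi_2+\rho\,\nu\ell^2\Delta\,\sigma_1\sigma_2 .$$

With (16) this becomes

$$d_1d_2\det\varphi=-m_B\ell\,(UG_1+VG_2),\qquad G_1=P_1-\frac{m_B^2\rho^2}{\alpha d_2}-\frac{\nu\ell^2\rho^2}{\delta d_1},\tag{19}$$

where $G_2$ follows by exchanging the labels 1 and 2.

Direct expansion gives

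$$P_1P_2=d_1d_2+\nu\rho^2\Delta^2,\qquad P_1+P_2=d_1+d_2+\nu\Delta^2 .$$

So both $P_i$ are positive, and $P_1/(d_1d_2)\ge1/P_2$. Moreover,

$$P_2=\mu^2+\mu s(z_2-z_1-\eta_1)-z_2(z_1+\eta_1)\le(\mu+m)(\mu+m+\eta_0).$$

The two negative terms in $G_1$ are controlled by the identities

$$P_1(\rho^2+\nu q_1q_2)-\rho^2d_1=\nu q_1^2d_2,\qquad P_1(\nu\rho^2+p_1p_2)-\nu\rho^2d_2=p_2^2d_1 .$$

Their right sides are non-negative. Hence $m_B^2\rho^2/d_2\le(\alpha-1)P_1$ and $\nu\ell^2\rho^2/d_1\le(\delta-1)P_1$, so that

$$G_1\ge P_1\left(\frac1\alpha+\frac1\delta-1\right).$$

The same argument applies to $G_2$. With (17) we obtain

$$\frac{G_i}{d_1d_2}\ge\frac1{(\mu+m)(\mu+m+\eta_0)}\cdot\frac{1-t_1^2t_2^2}{(1+t_1^2)(1+t_2^2)}>0 .\tag{20}$$

### Step 4: The gaugino and singlino components

Let $f$ be the $2\times2$ matrix with columns $(m_B\xi_i+m_Ww_i,\ \ell\sigma_i)^T$. By (13), the first entry of each column is $(D\,m_B\xi+\eta\rho\,\ell\sigma)/d$. We also have

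$$\eta_2d_1-\eta_1d_2=\Delta\,J,\qquad J=(\nu-1)D_1+\eta_1(z_1+z_2+\eta_2),$$

and $J$ is symmetric in the two labels. Using (16) again,

$$\det f=m_B\ell\,(UE_1+VE_2),\qquad E_1=\frac{D_1}{d_1}-\frac{\ell^2\rho^2J}{\delta\,d_1^2d_2},\tag{21}$$

with $E_2$ obtained by exchanging the labels. Inserting the definition of $\delta$,

$$\delta\,d_1E_1=D_1+\frac{\ell^2}{d_1d_2}\Big[D_1(\rho^2+p_1p_2)-\rho^2\eta_1(z_1+z_2+\eta_2)\Big].\tag{22}$$

We claim that the bracket is non-negative. Put $u_i=z_i+\eta_i$ and $u_0=m+\eta_0$, so that $|u_i|\le u_0\le\mu/\sqrt2$. The inequality of arithmetic and geometric means, with $|c|\ge c^2$, gives

$$\rho^2+p_1p_2=\tfrac{1+s}2(\mu-u_1)(\mu-u_2)+\tfrac{1-s}2(\mu+u_1)(\mu+u_2)\ge c^2(\mu^2-u_0^2)\ge\tfrac12\rho^2 .$$

On the other hand,

$$|\eta_1(z_1+z_2+\eta_2)|\le u_0^2-m^2\le\tfrac12(\mu^2-m^2)\le\tfrac12D_1 .$$

This proves the claim, and so $E_i\ge D_i/(\delta d_i)$. Finally, $d/D=1+\eta q/D$ and $|q|/D\le1/(\mu-m)$. Therefore

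$$E_i\ge\frac{\Lambda-m}{\Lambda-m+\eta_0}\cdot\frac1{1+t_2^2}>0 .\tag{23}$$

### Step 5: Normalization

The number $U+V$ is the determinant of the map $n\mapsto(\xi,\sigma)$ on the plane spanned by $n_1$ and $n_2$. We bound its two singular values by the method of the Davis–Kahan $\tan\theta$ theorem [13].

For $n$ in this plane let $y(n)=(w,\varphi_a,\varphi_b)$. Then

$$Ay(n)=y(Yn)-m_B\xi\,e_a-\ell\sigma\,e_b,\tag{24}$$

where $Yn$ lies in the plane and $|Yn|\le m|n|$.

First take the unit vector that maximizes $|y(n)|$. For it, $|y(Yn)|\le m|y(n)|$. Applying $A^{-1}$ to (24) and using (14) gives $|y(n)|\le t_1|\xi|+t_2|\sigma|$. By the Cauchy–Schwarz inequality, the smaller squared singular value is at least $1/(1+t_1^2+t_2^2)$.

Next take a unit vector with $\sigma=0$. For it, (24) gives $\Lambda|y(n)|\le m+m_B$, so $\xi^2\ge1-\zeta$. The larger squared singular value is thus at least $1-\zeta$. We conclude that

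$$(U+V)^2\ge\frac{1-\zeta}{1+t_1^2+t_2^2},\qquad\xi_1^2+\xi_2^2\ge1-\zeta .\tag{25}$$

By (18), the terms in $U$ and $V$ cannot cancel in (19) or (21). Combining (20), (23) and (25) with $\ell=r\mu$ and $\mu\ge\Lambda$ gives

$$-\det\varphi\,\det f\ \ge\ m_B^2r^2F^2 .\tag{26}$$

### Step 6: The Higgs couplings

Write $(\kappa_1,\kappa_2)=\kappa_\parallel e_a+\kappa_\perp e_b$, so that $(-\kappa_2,\kappa_1)=\kappa_\parallel e_b-\kappa_\perp e_a$. Let $\epsilon=r\kappa_N$, $\sigma=(\sigma_1,\sigma_2)^T$, $z=\operatorname{diag}(z_1,z_2)$ and $\operatorname{sym}Z=\frac12(Z+Z^T)$. Differentiating the mass matrix gives

$$C=2\operatorname{sym}(\varphi^TRf)+\epsilon\,(\varphi^TH\varphi+2kx\,\sigma\sigma^T),\qquad R=\begin{pmatrix}\kappa_\parallel&-\kappa_\perp\\ \kappa_\perp&\kappa_\parallel\end{pmatrix}.$$

The eigenvalue equations state that $H\varphi=\varphi z-f$ and $2kx\,\sigma_i=z_i\sigma_i-\ell\varphi_{bi}$. Hence

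$$C=2\operatorname{sym}(\varphi^TR'f)+\epsilon\operatorname{sym}(Qz),\tag{27}$$

$$R'=R-\tfrac\epsilon2\operatorname{diag}(1,2),\qquad Q=\varphi^T\varphi+\sigma\sigma^T .$$

We have $\det R'=\kappa_D^2-\frac32\epsilon\kappa_\parallel+\frac12\epsilon^2\ge K^2$. The matrix $Q$ is positive semidefinite, and $\operatorname{tr}Q\le1+\zeta$ by (25).

For a symmetric $2\times2$ matrix let $\operatorname{sp}$ denote the distance between its eigenvalues. This is a seminorm, and

$$\operatorname{sp}(\operatorname{sym}Z)^2=\operatorname{tr}Z^TZ-2\det Z .$$

If $\det Z\le0$, the right side is at least $4|\det Z|$. By (26), the first term of (27) therefore has $\operatorname{sp}\ge4m_BrFK$.

For a unit vector $e$, $\operatorname{sp}(\operatorname{sym}(ee^Tz))=|ze|\le m$. The spectral decomposition of $Q$ then shows that the second term of (27) has $\operatorname{sp}\le|\epsilon|\,m(1+\zeta)$. Thus

$$\operatorname{tr}C^2\ge\tfrac12\operatorname{sp}(C)^2\ge8r^2\left[m_BFK-\tfrac14|\kappa_N|\,m(1+\zeta)\right]_+^2 .$$

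Inserting this in (5) proves Theorem 1. ∎

**The coefficient in (12) is optimal.** Take $\tan\beta=1$, $\kappa_\parallel=1$, $M\to\infty$, $\ell=m_B$ and $M'=-2kx=m_B^2/\mu$. Then $Y$ splits into two singular $2\times2$ blocks, so two neutralinos are massless. Their couplings are

$$C=\frac{2m_Br}{1+r^2}\operatorname{diag}(-1,1),\qquad\text{so that}\qquad\Gamma_{\chi\chi}=\frac{m_hm_B^2}{4\pi x^2(1+r^2)^2}.\tag{28}$$

The light chargino mass is $\mu=m_B/r$. As $x\to\infty$ we have $F\to1$, and the ratio of (28) to (12) tends to one.

## 5 Neutralino mass bounds

### The second lightest neutralino

Fix $m_C$, $m$ and an upper limit $x_{\max}$ on $x$. Since $\lambda\le0.7$ and $\mu\ge\Lambda$, the ratio $r$ lies between

$$r_-=v/x_{\max}\qquad\text{and}\qquad r_+=0.7\,v/\Lambda .$$

The bound $\Gamma_{\min}$ decreases with $|\kappa_N|$, so we set $|\kappa_N|=0.3$.

It is enough to check the two endpoints in $r$. The condition $\Gamma_{\min}>1$ MeV has the form $rFK>c_1r+c_2$, with constants $c_1,c_2\ge0$. By (10) and (11), $\ln(rFK)$ is concave in $\ln r$, while $\ln(c_1r+c_2)$ is convex. The condition therefore holds on the whole interval if it holds at both ends.

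Table 1 evaluates (12) at these endpoints. In every row, (9) holds and $\Gamma_{\min}$ exceeds the limit (6). Hence $m_{\tilde\chi_2^0}>m$.

| $m_C$ (GeV) | $x_{\max}$ (TeV) | $m$ (GeV) | $r_-$, $r_+$ | $F(r_-)$, $F(r_+)$ | $\Gamma_{\min}(r_-)$, $\Gamma_{\min}(r_+)$ (MeV) |
|---|---|---|---|---|---|
| 150 | 1 | **10** | 0.174, 0.962 | 0.471, 0.098 | 2.9, 1.4 |
| 200 | 1 | **35** | 0.174, 0.665 | 0.517, 0.221 | 1.6, 1.7 |
| 250 | 1 | **45** | 0.174, 0.515 | 0.600, 0.367 | 1.29, 2.5 |
| 300 | 1 | **50** | 0.174, 0.421 | 0.665, 0.491 | 1.04, 2.4 |
| 500 | 1 | **53** | 0.174, 0.247 | 0.804, 0.760 | 1.12, 1.8 |
| 300 | 2 | **35** | 0.087, 0.421 | 0.754, 0.549 | 1.06, 10 |
| 300 | 3 | **15** | 0.058, 0.421 | 0.835, 0.628 | 1.07, 25 |

*Table 1: Lower bounds $m$ on the second lightest neutralino mass, for arbitrary $M'$, $M$, $k$ and $\tan\beta$. The widths are rounded down.*

Some limit on $x$ is unavoidable. By (28), two massless neutralinos are compatible with (6) once $x\ge4.3$ TeV.

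### A massless neutralino

We now return to the setting of [2], with $M'=\frac53\tan^2\theta_W\,M$ and $k>0$.

**Theorem 2.** *Let $M$, $\mu$ and $\tan\beta$ be given, with $m_{\tilde\chi_1^\pm}>m_W$, and take any $\lambda>0$. There is a $k>0$ that gives a massless neutralino if and only if $M>0$ and*

$$s\left(m_{\tilde\chi_1^\pm}m_{\tilde\chi_2^\pm}+m_W^2s\right)<\tfrac85m_W^2 .\tag{29}$$

*Consequently, for $m_C>m_W$, a spectrum with a massless neutralino and $m_{\tilde\chi_1^\pm}\ge m_C$ exists if and only if*

$$s\left(m_C^2+m_Cm_W\sqrt{2+2s}+m_W^2s\right)<\tfrac85m_W^2 .\tag{30}$$

*Proof.* The Lemma gives $M\ne0$. Eliminating the gauginos replaces the entry $\mu s$ of (2) by $\mu(s-\tau')$, where $\tau'=8m_W^2/(5\mu M)$. Hence $\det Y=0$ is equivalent to

$$2k\,(1-s\tau')=\lambda r^2(\tau'-s).\tag{31}$$

For $M<0$ we have $\tau'<0$, and there is no solution with $k>0$.

For $M>0$ we have $\det X=\mu M-m_W^2s>-m_W^2$. Since $|\det X|>m_W^2$, the determinant is positive, and so

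$$\mu M=m_{\tilde\chi_1^\pm}m_{\tilde\chi_2^\pm}+m_W^2s,\qquad\left(m_{\tilde\chi_2^\pm}-m_{\tilde\chi_1^\pm}\right)^2=(M-\mu)^2+2m_W^2(1+s).$$

These relations give $\mu M>(1+\sqrt2)m_W^2$, so $\tau'<1$. Eq. (31) then has a positive solution $k$ exactly when $\tau'>s$, which is (29).

The same relations show that the minimum of $\mu M$, subject to $m_{\tilde\chi_1^\pm}\ge m_C$, is the bracket in (30). It is attained at $M=\mu$. ∎

The case $k=0$ of (31) appears in [3], where its conflict with the chargino limit at small $\tan\beta$ was noted. Eq. (30) locates the boundary exactly for all $k>0$:

| $m_C$ (GeV) | 103.5 | 200 | 300 | 500 |
|---|---|---|---|---|
| Threshold in $\tan\beta$ | 5.03 | 12.6 | 24.3 | 59.5 |

The first entry uses no $Z$ decay data and no limit on $x$, so it is consistent with the value 5.5 found in [2]. Charginos above 500 GeV close the massless window of [2] for all $\tan\beta\le59$. The sign of $k$ matters: for $k<0$, eq. (31) has solutions at small $\tan\beta$ as well, in agreement with [3].

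These results have definite limits. They hold at tree level for real parameters. Loop corrections may shift the thresholds of Theorem 2 at large $\tan\beta$, where the tree-level terms in (31) are small. Table 1 gives no bound for charginos between the LEP limit and 150 GeV, and its entries need not be the best possible. With unified gaugino masses, interlacing with the MSSM spectrum remains the stronger bound on $m_{\tilde\chi_2^0}$ for the chargino masses of Table 1.

Without unification, the chargino limit alone gives no such bound, and the Higgs width supplies one. In the range $x\le1$ TeV studied in [2], with charginos above 300 GeV, at most one neutralino can be lighter than 50 GeV.
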